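# Parovičenko median spaces: an irredundant characterization and topological rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubiś, Kucharski and Turek characterized κ-Parovičenko compact median spaces, for regular κ, by conditions on all families of fewer than κ clopen halfspaces. We replace these by an irredundant list of conditions on pairs, triples and chains, valid for every uncountable κ. We then prove that the median is essentially determined by the topology: every homeomorphism between two such spaces is a median isomorphism on each piece of a finite clopen partition. As an application, we construct the maximal possible number of pairwise non-homeomorphic rigid Parovičenko median spaces.

## 1. Known results and new results

A *compact median space* $(X,m)$ is, up to isomorphism, a nonempty closed subset of a Tikhonov cube that is closed under the coordinatewise median. Its intervals are
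$$[a,b]=\{m(a,b,c):c\in X\}=\{c:m(a,b,c)=c\}.$$
A set is *convex* if it contains the interval between any two of its points. In this paper a *halfspace* is a **clopen** convex set $h$ whose complement $h^*$ is convex. The family of halfspaces, including $\emptyset$ and $X$, is denoted by $H(X)$. A family of sets is *linked* if any two members, possibly equal, meet.

An *epimorphism* is a continuous median-preserving surjection. The space $X$ is *κ-Parovičenko* if, for all epimorphisms $f:K\to L$ and $g:X\to L$ with $w(K)<\kappa$, there is an epimorphism $e:X\to K$ with $f\circ e=g$. Throughout, κ is uncountable, so every κ-Parovičenko space is $\omega_1$-Parovičenko.

### Previous results

**Theorem 0** (Kubiś–Kucharski–Turek [KKT, Theorem 4.4]). *For regular κ, a compact median space is κ-Parovičenko if and only if it is zero-dimensional and satisfies the following conditions.*

- **(M1)** *If two families of fewer than κ halfspaces have disjoint unions, some halfspace contains the first union and misses the second.*
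- **(M2)** *The intersection of a linked family of fewer than κ halfspaces contains a nonempty halfspace.*
- **(M3)** *Every nonempty halfspace contains two disjoint nonempty halfspaces.*

For regular κ, a κ-Parovičenko median space of weight κ is unique up to isomorphism, and any two of its epimorphisms onto a space of smaller weight differ by an automorphism [KKT, Theorem 2.4]. If $2^\tau>\tau^+$, there are at least two non-homeomorphic $\tau^+$-Parovičenko median spaces of weight at most $2^\tau$ [KKT, Corollary 5.4]. This is the analogue of a theorem of van Douwen and van Mill [DM].

I know of no later improvement of Theorem 0 or of this topological count. *Isomorphism* types can be counted by model theory. For example, when CH fails, the theorem of Farah and Shelah [FS] and the duality recalled in Section 6 give $2^{\mathfrak c}$ isomorphism types of weight $\mathfrak c$. No novelty is claimed for that count.

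### New results

Let $\Sigma_\kappa$ be the set of infinite regular cardinals below κ. A *2-family* is a family of one or two halfspaces. For $\sigma\in\Sigma_\kappa$, a *σ-family* is a weakly increasing σ-sequence of halfspaces. Consider the following conditions.

- $I(\sigma,\tau)$, for $\sigma,\tau\in\{2\}\cup\Sigma_\kappa$: condition (M1) holds for a σ-family and a τ-family. We identify $I(\sigma,\tau)$ with $I(\tau,\sigma)$.
- $N(3)$: condition (M2) holds for families of at most three halfspaces.
- $N(\sigma)$, for $\sigma\in\Sigma_\kappa$: condition (M2) holds for weakly decreasing σ-sequences of nonempty halfspaces.

**Theorem A.** *Let κ be any uncountable cardinal. A compact median space is κ-Parovičenko if and only if it is zero-dimensional, has no isolated points, and satisfies all these conditions $I$ and $N$. None of the conditions $I$, $N$ can be omitted. For singular κ, every κ-Parovičenko median space is $\kappa^+$-Parovičenko.*

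The principal result adds a uniqueness statement to the characterization.

**Theorem B.** *Let $f:X\to X'$ be any homeomorphism between $\omega_1$-Parovičenko median spaces. There is a finite partition of $X$ into clopen convex sets $E$ such that each $f[E]$ is convex and each $f|E:E\to f[E]$ is a median isomorphism.*

Thus any two medians on one compact space that satisfy Theorem 0 agree near the diagonal. Also, two Parovičenko median spaces are homeomorphic exactly when they can be cut into finitely many clopen convex pieces that are isomorphic in pairs. No assumption on weights or cardinal arithmetic is needed. The partition cannot be dispensed with (Remark 7).

**Theorem C.** *Let κ be regular and $\lambda=\lambda^{<\kappa}>\kappa$. There are κ-Parovičenko median spaces $X_z$, for $z\in\{0,1\}^\lambda$, of weight λ with the following property. If $f$ is a homeomorphism from a nonempty open subset of $X_z$ onto an open subset of $X_{z'}$, then $z=z'$ and $f$ is the identity.*

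A space is *rigid* if its only autohomeomorphism is the identity.

**Corollary D.** *For infinite λ, let $n(\kappa,\lambda)$ be the number of homeomorphism types of κ-Parovičenko median spaces of weight λ.*

1. *Let κ be regular and $\lambda=\lambda^{<\kappa}$. Then $n(\kappa,\lambda)=1$ if $\lambda=\kappa$, and $n(\kappa,\lambda)=2^\lambda$ otherwise. A rigid example exists exactly in the second case. In particular, CH fails if and only if there is a rigid $\omega_1$-Parovičenko median space of weight $\mathfrak c$.*
2. *Assume GCH. Then $n(\kappa,\lambda)$ is $0$ if $\operatorname{cf}\lambda<\kappa$, is $1$ if λ is the least regular cardinal $\ge\kappa$, and is $2^\lambda$ in all other cases.*

## 2. Halfspaces

In this section $X$ is a zero-dimensional compact median space. We use the following standard facts; see [KKT, §3] and [V].

- Intervals are closed and convex, and $[a,b]\cap[b,c]\cap[a,c]=\{m(a,b,c)\}$.
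- A linked family of closed convex sets has a common point (the *Helly property*).
- Disjoint closed convex sets are separated by a halfspace.

Hence the halfspaces generate the clopen algebra, every clopen set is a finite disjoint union of clopen convex sets, and $w(X)=|H(X)|$ when $X$ is infinite.

A set $Y$ *cuts* $C$ if both $C\cap Y$ and $C\setminus Y$ are nonempty.

**Lemma 1.**

(i) *Let $C$ be closed and convex, and let $h,k$ be halfspaces with $\emptyset\ne h\cap C\subseteq k$ and $C\not\subseteq k$. Then $h\subseteq k$. Consequently, two halfspaces cutting $C$ are equal, nested or disjoint exactly when their traces on $C$ are.*

(ii) *If a halfspace $k\neq\emptyset,X$ is a finite union of halfspaces, it equals one of them.*

*Proof.* If (i) fails, then $h,k^*,C$ are linked but have no common point. If $k=\bigcup_i k_i$ with every $k_i\subsetneq k$, the same is true of the family consisting of $k$ and the sets $k_i^*$. ∎

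A halfspace $s$ is *essential* for a set $Y$, with *witness* $R$, if $R$ is clopen and convex, $s$ cuts $R$, and $Y\cap R=s\cap R$.

**Lemma 2.** *Let $D$ be clopen and convex, and let $Y\cap D$ be clopen. Only finitely many halfspaces are essential for $Y$ with a witness inside $D$. If $Y$ cuts $D$, there is at least one.*

*Proof.* Take a finite family $S$ of halfspaces, closed under complements, such that $Y\cap D$ belongs to the algebra generated by $S$.

Suppose $s\notin S$ is essential with witness $R\subseteq D$. For $t\in S$, the halfspace $s$ cuts $R\cap t$ or $R\cap t^*$, since otherwise Lemma 1(i) gives $s\in\{t,t^*\}$. Repeating this, we find an atom $C$ of the algebra generated by $S$ such that $s$ cuts $R\cap C$. But $Y$ does not cut $R\cap C$, a contradiction.

If $Y$ cuts $D$, choose a minimal set $R$ cut by $Y$ among the sets $D\cap\bigcap S_0$ with $S_0\subseteq S$. Some $s\in S$ cuts $R$. By minimality, $Y$ cuts neither $R\cap s$ nor $R\cap s^*$. So $s$ or $s^*$ is essential with witness $R$. ∎

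## 3. The characterization

We prove Theorem A here, except for irredundancy, which is proved in Section 6.

A κ-Parovičenko space is θ-Parovičenko for every regular uncountable $\theta\le\kappa$. Theorem 0 therefore gives zero-dimensionality and all conditions $I$ and $N$. By (M2) and (M3) there are no isolated points.

Conversely, assume the conditions of Theorem A. If κ is singular, then $\Sigma_\kappa=\Sigma_{\kappa^+}$, and we replace κ by $\kappa^+$. So it suffices to verify (M1)–(M3) for regular κ. This also proves the assertion about singular cardinals.

**(M1).** We use a standard observation. Suppose that, in a nonempty poset, pairs and weakly increasing sequences with length in $\Sigma_\kappa$ have upper bounds. Then every set $\{a_\xi:\xi<\theta\}$ with $\theta<\kappa$ has an upper bound. Indeed, build a weakly increasing sequence $(c_\xi)_{\xi\le\theta}$ with $c_{\xi+1}\ge a_\xi$, bounding a cofinal subsequence at each limit stage.

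First apply this to the poset of halfspaces missing the union of a fixed τ-family. It shows that (M1) holds when one family is a τ-family and the other is arbitrary of size below κ.

Now fix any family $\mathcal A$ of fewer than κ halfspaces. By what was just proved, the observation applies to the poset of halfspaces missing $\bigcup\mathcal A$. This gives (M1).

**(M2).** We use induction on the size of the linked family $\mathcal A$. Sizes at most three are covered by $N(3)$.

Suppose $\mathcal A$ is finite and larger. Fix distinct $a,b\in\mathcal A$. For every other $c\in\mathcal A$, choose a nonempty halfspace $s_c\subseteq a\cap b\cap c$. By (M1), there is a halfspace $e$ with $\bigcup_c s_c\subseteq e\subseteq a\cap b$. Replacing $a,b$ by $e$ gives a smaller linked family, and induction applies.

Suppose $\mathcal A$ is infinite, and put $\sigma=\operatorname{cf}|\mathcal A|$. Write $\mathcal A$ as an increasing union of smaller families $\mathcal A_i$, $i<\sigma$. Choose nonempty halfspaces $s_i\subseteq\bigcap\mathcal A_i$. Using (M1), recursively choose halfspaces $d_i$ with
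$$\bigcup_{j\ge i}s_j\subseteq d_i\subseteq\bigcap\mathcal A_i\cap\bigcap_{j<i}d_j .$$
Now apply $N(\sigma)$ to $(d_i)$.

**(M3).** By (M2), every nonempty open set contains a nonempty halfspace. Since there are no isolated points, (M3) follows. ∎

## 4. Local agreement of two medians

In Sections 4 and 5, all spaces are $\omega_1$-Parovičenko. We use (M1) in this form: if a countable intersection $D$ of halfspaces contains countably many given halfspaces, then one halfspace inside $D$ contains them all.

We also use the following observation.

**(S)** Let $\mathcal L$ be a family of nonempty sets in which every countable chain, including the empty chain, has two disjoint lower bounds. Then $\mathcal L$ has uncountably many pairwise disjoint members.

To see this, choose for each $\xi<\omega_1$ disjoint $k_\xi,d_\xi\in\mathcal L$ contained in all $d_\eta$ with $\eta<\xi$. The sets $k_\xi$ are pairwise disjoint.

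**Lemma 3.** *Every nonempty $G_\delta$ set is infinite and contains a nonempty halfspace. Moreover, let $D$ be a countable intersection of halfspaces, and let $\mathcal U$ be a nonempty countable family of clopen sets, each meeting $D$. Then $D$ contains uncountably many pairwise disjoint halfspaces, each cutting every member of $\mathcal U$.*

*Proof.* A nonempty $G_\delta$ contains a nonempty countable intersection of halfspaces. So the first assertion follows from (M2) and (M3).

Let $\mathcal L$ consist of the halfspaces inside $D$ that meet every $U\in\mathcal U$. Let $D_1$ be the intersection of $D$ with the members of a countable chain in $\mathcal L$. By compactness, $D_1$ meets every $U$.

Choose points $x_U^0,x_U^1\in U\cap D_1$, all distinct. Countably many distinct points lie in pairwise disjoint $G_\delta$ sets. Hence there are pairwise disjoint nonempty halfspaces $s_U^e\subseteq U\cap D_1$, for $U\in\mathcal U$ and $e=0,1$. By (M1), choose halfspaces $k_0,k_1$ with
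$$\bigcup_U s_U^0\subseteq k_0\subseteq D_1\setminus\bigcup_U s_U^1,
\qquad
\bigcup_U s_U^1\subseteq k_1\subseteq D_1\setminus k_0 .$$
Thus (S) applies. Finally, two disjoint sets that meet $U$ both cut $U$. ∎

When two medians $m,m'$ are present, primes refer to $m'$. The two families of halfspaces are $H$ and $H'$.

**Lemma 4.** *Suppose $(X,m)$ and $(X',m')$ have a common nonempty open subspace $O$. There is a nonempty $A\subseteq O$ with $A\in H\cap H'$ such that:*

(a) *$H$ and $H'$ have the same members contained in $A$;*

(b) *$H$ and $H'$ have the same traces on $A$.*

*Proof.* Call a nonempty compact open set $B\subseteq O$ *tame* if
$$[a,b]'\cap k=\emptyset\quad\text{whenever }k\in H,\ k\subseteq B,\ a,b\in B\setminus k .$$
Tameness passes to nonempty compact open subsets.

We claim that every nonempty compact open $B_0\subseteq O$ contains a tame set. Suppose not. Given $B_n\subseteq B_0$, take $k_n\in H$ inside $B_n$, points $a,b\in B_n\setminus k_n$, and $c_n\in[a,b]'\cap k_n$. Necessarily $a\ne b$. By continuity, $a$ and $b$ have disjoint compact open neighbourhoods $E_n,B_{n+1}\subseteq B_n\setminus k_n$ with
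$$m'(E_n\times B_{n+1}\times\{c_n\})\subseteq k_n .$$
Choose $e_n\in H$ and a point $a_n$ with $a_n\in e_n\subseteq E_n$.

All the sets $e_n,k_n$ are pairwise disjoint. By (M1), some $h\in H$ contains every $e_n$ and misses every $k_n$. The set $h\cap B_0$ is clopen in $X'$, so it is a finite union of $m'$-convex sets. One of these contains $a_n$ and $a_p$ for some $n<p$. Then $m'(a_n,a_p,c_n)\in h\cap k_n$, a contradiction.

Applying the claim twice, we obtain $B$ that is tame and is also tame with $m,m'$ interchanged. Choose nonempty sets
$$B\supseteq l_0'\supsetneq l_1'\supseteq l_0\supsetneq A,
\qquad l_0',l_1'\in H',\quad l_0,A\in H .$$

Let $k\in H$ lie inside $A$. By tameness, $l_0'\setminus k$ is $m'$-convex. So each point of $k$ lies in some $k'\in H'$ missing $l_0'\setminus k$. Then $\emptyset\ne k'\cap l_0'\subseteq l_1'$, and Lemma 1(i) gives $k'\subseteq l_1'$. Hence $k'\subseteq k$. By compactness, $k$ is a finite union of members of $H'$.

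The same argument, using $l_0\supsetneq A$, shows that every member of $H'$ inside $A$ is a finite union of members of $H$. For nonempty $k$ as above we can therefore write
$$k=\bigcup_i k_i',\qquad k_i'=\bigcup_j k_{ij},\qquad k_i'\in H',\ k_{ij}\in H .$$
By Lemma 1(ii), $k=k_{ij}$ for some $i,j$, so $k=k_i'\in H'$. The converse is symmetric. This proves (a) and shows that $A\in H'$.

For (b), let $h\in H$. Suppose $a,b\in h\cap A$ and $c\in[a,b]'\setminus(h\cap A)$. Choose compact open neighbourhoods $U_a,U_b\subseteq h\cap A$ of $a,b$ such that $m'(U_a\times U_b\times\{c\})$ misses $h\cap A$. Lemma 3 gives $k\in H$ inside $h\cap A$ meeting both $U_a$ and $U_b$. By (a), $k$ is $m'$-convex, a contradiction.

Thus $h\cap A$ is $m'$-convex, and so is $h^*\cap A$. A member of $H'$ separates them. Symmetry completes the proof. ∎

## 5. Proof of Theorem B

Identify $X'$ with $X$ through $f$, so that $m$ and $m'$ are medians on the same space. Call a nonempty $A\in H\cap H'$ a *chart* if $H$ and $H'$ have the same traces on $A$. By Lemma 4, every nonempty open set contains a chart.

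For a chart $A$, let $H_A$ and $H_A'$ consist of the members of $H$ and $H'$ that cut $A$. By Lemma 1(i), the equation
$$\varphi_A(h)\cap A=h\cap A$$
defines a bijection $\varphi_A:H_A\to H_A'$. Both it and its inverse preserve complements, inclusion and disjointness. Put
$$X_A=\{x\in X:\ x\in h\iff x\in\varphi_A(h)\ \text{ for all }h\in H_A\}.$$
This is a closed set containing $A$.

We will show that finitely many sets $X_A$ cover $X$, that this cover has a finite clopen refinement, and that the medians agree on its members. Two lemmas supply the halfspaces we need.

**Lemma 5.** *Let $A$ be a chart, and let $\mathcal U,\mathcal V$ be countable families of clopen sets. Suppose $d\in H_A$ meets every member of $\mathcal U$, and $\varphi_A(d)$ meets every member of $\mathcal V$. Then $d$ contains uncountably many pairwise disjoint members of $H_A$ with the same two properties.*

*Proof.* We may add $A$ to both families. Let $\mathcal L$ consist of the members of $H_A$ inside $d$ with the two properties. To verify (S), take a countable chain $\mathcal D\subseteq\mathcal L$. We may assume $d\in\mathcal D$. By compactness, $D=\bigcap\mathcal D$ meets every member of $\mathcal U$, and $D'=\bigcap\varphi_A[\mathcal D]$ meets every member of $\mathcal V$.

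Lemma 3, applied to $m'$, gives uncountably many disjoint $k_\xi'\in H'$ inside $D'$ that cut all members of $\mathcal V$. The sets $k_\xi=\varphi_A^{-1}(k_\xi')$ are disjoint subsets of $D$.

Fix a point of $D\cap U$ for each $U\in\mathcal U$. Two of the $k_\xi$, say $k_0$ and $k_1$, miss all these points. Lemma 3 gives disjoint $l_0,l_1\in H$ inside $D\setminus(k_0\cup k_1)$ that meet every $U$. By (M1), choose $h_0,h_1\in H$ with
$$k_0\cup l_0\subseteq h_0\subseteq D\setminus(k_1\cup l_1),
\qquad
k_1\cup l_1\subseteq h_1\subseteq D\setminus h_0 .$$
Both cut $A$, and $\varphi_A(h_e)\supseteq k_e'$. So $h_0,h_1\in\mathcal L$. ∎

**Lemma 6.** *Let $A$ be a chart, let $V\not\subseteq X_A$ be clopen, and let $\mathcal E$ be a countable family of nonempty sets. There is $g\in H_A$ that contains no member of $\mathcal E$ and satisfies $(V\cap\varphi_A(g))\setminus g\ne\emptyset$.*

*Proof.* Passing to a complement if necessary, we find $d\in H_A$ with $W=(V\cap\varphi_A(d))\setminus d\ne\emptyset$. By Lemma 5, $d$ contains uncountably many disjoint $g\in H_A$ such that $\varphi_A(g)$ meets $W$. Each member of $\mathcal E$ is contained in at most one of them. ∎

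### Step 1. A finite closed cover

*There is no infinite sequence of charts $(A_n)$ with $A_p\cap X_{A_n}=\emptyset$ whenever $n<p$.*

Suppose there is. Enumerate the pairs $n<p$ as $(n_j,p_j)$, $j<\omega$. We construct $g_j\in H_{A_{n_j}}$ and nonempty clopen sets $W_j$ such that
$$D_j=\bigcap_{i<j}g_i^*$$
meets every $A_n$ and every $W_i$ with $i<j$.

At stage $j$, apply Lemma 6 to the chart $A_{n_j}$, the set $V=A_{p_j}\cap D_j$, and the family of all sets $D_j\cap A_n$ and $D_j\cap W_i$ with $i<j$. This gives $g_j$. Put
$$W_j=(V\cap\varphi_{A_{n_j}}(g_j))\setminus g_j .$$
Then $W_j\subseteq D_{j+1}$, and the construction continues.

By compactness, $\bigcap_jD_j$ meets all the sets $A_n$ and $W_j$. By Lemma 3, it contains some $h\in H$ cutting all of them.

Since $h$ misses $g_j$, the set $\varphi_{A_{n_j}}(h)$ misses $\varphi_{A_{n_j}}(g_j)$, and hence misses $W_j$. But $\varphi_{A_{p_j}}(h)$ meets $W_j$, because $W_j\subseteq A_{p_j}$. So the $m'$-halfspaces $\varphi_{A_n}(h)$ are pairwise distinct. Each is essential, with witness $A_n$, for the clopen set $h$. This contradicts Lemma 2.

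Now choose charts successively, each outside the closed sets $X_A$ already obtained. The process must stop. We get charts $A_1,\dots,A_r$ and closed sets $Y_i=X_{A_i}$ with
$$X=Y_1\cup\dots\cup Y_r,\qquad A_j\cap Y_i=\emptyset\quad(i<j).$$

### Step 2. Avoiding the overlaps

*For every countable family $\mathcal O$ of nonempty open sets, there is a clopen $m'$-convex set $D$ that meets every member of $\mathcal O$ and misses every $Y_i\cap Y_j$ with $i<j$.*

It is enough to treat one pair $i<j$. We can then intersect the members of $\mathcal O$ with the resulting set, pass to the next pair, and finally intersect all the sets obtained. By shrinking the members of $\mathcal O$, we may assume $\mathcal O\subseteq H'$. Write $A=A_i$ and $B=A_j$.

As $B\not\subseteq X_A$, there is $d\in H_A$ with
$$W=(B\cap d)\setminus\varphi_A(d)\ne\emptyset .$$
By Lemma 5, $d$ contains uncountably many disjoint $h\in H_A$ meeting, and hence cutting, $W$. Their images under $\varphi_A$ are disjoint. Choose one such $h$ for which $\varphi_A(h)$ contains no member of $\mathcal O$.

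Then $h^*$ meets $B$. Also, $\varphi_A(h^*)$ meets every member of $\mathcal O$ and contains the nonempty set $W_1=W\cap h$.

Apply Lemma 5 to $h^*$. It contains uncountably many disjoint $g\in H_A$ such that $g$ meets $B$ and $\varphi_A(g)$ meets $W_1$ and every member of $\mathcal O$. These $g$ all cut $B$, and their images under $\varphi_B$ are disjoint. Choose $g$ so that $\varphi_B(g)$ contains no member of $\mathcal O$.

Since $W_1\subseteq B\setminus g$, we have $W_1\subseteq\varphi_B(g)^*$. Thus, for each $U\in\mathcal O$, the three $m'$-halfspaces $\varphi_A(g)$, $\varphi_B(g)^*$ and $U$ are linked. By the Helly property,
$$D=\varphi_A(g)\setminus\varphi_B(g)$$
meets $U$. Finally, $D$ misses $X_A\cap X_B$, because there both $\varphi_A(g)$ and $\varphi_B(g)$ agree with $g$. This proves the assertion.

For any $D$ as in the assertion, the sets $Y_i\cap D$ form a finite disjoint closed cover of $D$. They are therefore clopen.

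### Step 3. A finite clopen cover

*The space $X$ has a finite partition into clopen $m'$-convex sets, each contained in some $Y_i$.*

Let $S$ be the set of $m'$-halfspaces that are essential, with respect to $m'$, for some $Y_i$. Suppose $S$ is infinite. Then one $Y_i$ has distinct essential halfspaces $s_n$, $n<\omega$, with witnesses $R_n$. Take $D$ from Step 2 meeting all the sets $R_n\cap s_n$ and $R_n\setminus s_n$. Each $R_n\cap D$ is again a witness, contrary to Lemma 2. So $S$ is finite.

Let $C$ be an atom of the algebra generated by $S$. It is clopen and $m'$-convex. Suppose it lies in no $Y_i$. Take $D$ from Step 2 meeting every $C\setminus Y_i$. Some $Y_i$ meets $C\cap D$, and therefore cuts it. By Lemma 2, a member of $S$ cuts $C\cap D$. This is impossible, since $C$ is an atom.

### Step 4. Agreement on each piece

Fix a clopen $m'$-convex set $C\subseteq X_A$, where $A$ is a chart.

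First we show that $C\subseteq X_B$ for every chart $B\subseteq C$. Otherwise, Lemma 6 gives $g\in H_B$ with $A\not\subseteq g$ and
$$W=(C\cap\varphi_B(g))\setminus g\ne\emptyset .$$
By Lemma 3, some $h\in H$ inside $g^*$ cuts $A$, $B$ and $W$. Since $B\subseteq X_A$, we have $\varphi_A(h)\cap B=h\cap B$, so $\varphi_A(h)=\varphi_B(h)$. This set misses $\varphi_B(g)\supseteq W$. But $h$ meets $W$ and $W\subseteq X_A$, so $\varphi_A(h)$ meets $W$, a contradiction.

Next we show that
$$[a,b]'\subseteq[a,b]\qquad(a,b\in C).\tag{1}$$
Otherwise, some $h\in H$ contains $a,b$ and misses a point $c\in[a,b]'$. Choose clopen neighbourhoods $U_a,U_b\subseteq C\cap h$ of $a,b$ such that $m'(U_a\times U_b\times\{c\})$ misses $h$. Take a chart $B\subseteq U_a$. By Lemma 3, some $k\in H$ inside $h$ cuts $B$ and $U_b$. Since $C\subseteq X_B$, the set
$$k\cap C=\varphi_B(k)\cap C$$
is $m'$-convex. It meets $U_a$ and $U_b$ and lies inside $h$, a contradiction.

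By (1), for $a,b,c\in C$ the point $m'(a,b,c)$ lies in $[a,b]\cap[b,c]\cap[a,c]$. Hence $m'=m$ on $C^3$. Also by (1), every $m$-convex subset of $C$ is $m'$-convex.

Partitioning each set from Step 3 into finitely many clopen $m$-convex sets completes the proof of Theorem B. ∎

**Remark 7 (the partition is needed).** Let κ be regular, and let $X$ be κ-Parovičenko of weight κ. Choose disjoint nonempty halfspaces $a,b$ with $C=X\setminus(a\cup b)\ne\emptyset$. There are two epimorphisms onto the three-point chain with fibres $a,C,b$. By [KKT, Theorem 2.4], some automorphism interchanges $a$ and $b$.

Let $f$ agree with this automorphism on $a\cup b$ and be the identity on $C$. Then $f$ is a homeomorphism. The set $C$ contains two disjoint nonempty halfspaces, so by (M1) some halfspace $h$ contains $a$, misses $b$ and cuts $C$. The set $f[h]$ differs from $h$ but has the same trace on $C$. By Lemma 1(i), it is not a halfspace. So $f$ is not a median automorphism.

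## 6. Free extensions and irredundancy

A *poc set* is a poset $Q$ with bounds $0\ne1$ and an order-reversing involution $*$ such that $a\le a^*$ only for $a=0$. We use the following part of the classical duality for median algebras (Isbell [I], Roller [R]; see also [T, §3]):

> For every poc set $Q$ there is a zero-dimensional compact median space $X(Q)$ whose halfspaces, with inclusion and complementation, form a poc set isomorphic to $Q$.

We identify $Q$ with $H(X(Q))$. Thus $a$ and $b$ are disjoint exactly when $a\le b^*$.

Call a pair $(L,U)$ of subsets of $Q$ *admissible* if $0\in L$, $1\in U$, every member of $L$ is strictly below every member of $U$, and both $U$ and $L^*$ are linked. An *interpolant* is an element $c$ with $L\le c\le U$. We record the following fact.

**(Ad)** If $0\in L\le U\ni1$ and there is no interpolant, then $(L,U)$ is admissible.

Indeed, $L\cap U=\emptyset$. If $u\le v^*$ for some $u,v\in U$, then every $l\in L$ satisfies $l\le u\le v^*\le l^*$, so $0$ is an interpolant. Hence $U$ is linked. The argument for $L^*$ is dual.

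The next construction is the usual free amalgamation. Take admissible pairs $(L_j,U_j)$ and nonempty posets $T_j$. Adjoin to $Q$ disjoint copies of all the $T_j$ and their order-duals $T_j^*$, and extend $*$ in the obvious way. Call these copies *blocks*. For $t\in T_j$ and $a\in Q$, put
$$L(t)=L_j,\quad U(t)=U_j,\quad L(t^*)=U_j^*,\quad U(t^*)=L_j^*,\quad L(a)=U(a)=\{a\}.$$
Keep the order within each block. For $p,q$ not in a common block, define
$$p\le q\iff a\le b\ \text{ for some }a\in U(p),\ b\in L(q).\tag{2}$$

**Lemma 8.** *This defines a poc set extending $Q$, in which $L_j<T_j<U_j$.*

*Proof.* Consider the right side of (2) as a relation on all pairs. It is transitive, because $L(q)\le U(q)$. It agrees with the old order on $Q$ and depends on a new element only through its block. It never holds within a block, because $L_j<U_j$. Its union with the block orders is therefore a partial order.

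This order has bounds $0,1$, is reversed by $*$, and satisfies $L_j<T_j<U_j$. For a new element $p$, the inequality $p\le p^*$ would contradict the linkedness of $U(p)$. ∎

We say that $T_j$ has been *inserted into* $(L_j,U_j)$.

**Proof of irredundancy in Theorem A.** We use the following pigeonhole fact.

**(P)** Let each of $F,G$ be a nonempty finite set or a weakly increasing sequence of infinite regular length. Assume they are not both finite and are not sequences of the same length. If every member of $F$ lies below a member of $G$, then one member of $G$ lies above all of $F$.

Fix the condition to be omitted. Form $Q_0$ from $\{0,1\}$ by inserting one poset into $(\{0\},\{1\})$, as follows.

- For $I(\sigma,\tau)$, insert $F\cup G$ with $F<G$. Here $F$ is a strictly increasing σ-sequence and $G$ is a strictly decreasing τ-sequence. Length $2$ is interpreted as a two-element antichain. There is no interpolant between $F$ and $G$.
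- For $N(\sigma)$, insert a strictly decreasing σ-sequence $G$, or a three-element antichain if $\sigma=3$. Then $G$ is linked and has no nonzero lower bound.

Extend $Q_0$ in $\kappa^+$ stages, taking unions at limits. At each stage, insert a single point for every currently unsatisfied instance of every other condition $I$ or $N$. Instances of $I$ give admissible pairs by (Ad), with $L\ne\{0\}$ and $U\ne\{1\}$. An instance $\mathcal A$ of $N$ gives the pair $(\{0\},\mathcal A\cup\{1\})$.

At each stage also insert a point into $(\{0\},\{1\})$. By the Helly property, it cuts every nonempty finite intersection of earlier halfspaces. So the final space has no isolated points and satisfies all the other conditions.

In the first case, suppose an interpolant $c$ between $F$ and $G$ appears, and consider the first stage at which this happens. By (2), each member of $F$ lies below a member of $L(c)$, and each member of $G$ lies above a member of $U(c)$. In particular, $L(c)\ne\{0\}$ and $U(c)\ne\{1\}$, so $c$ comes from a different condition $I$. By (P) or its dual, a member of $L(c)\cup U(c)$ is an earlier interpolant, a contradiction.

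In the second case, let $c$ be a nonzero lower bound of $G$ appearing at the first possible stage. Then $L(c)=\{0\}$ and $U(c)\ne\{1\}$, so $c$ comes from a different condition $N$. The dual of (P) gives an earlier nonzero lower bound in $U(c)$, again a contradiction. Thus the omitted condition fails. ∎

## 7. Proof of Theorem C

We adapt the classical idea of labelling points of an ordered set by cofinalities. Lemma 4 makes the labels topological invariants.

### Construction

For $\gamma<\lambda$, define a poset $T(\gamma)$, called a *tag with label γ*. Its *spine* is the ordinal interval $[0,\kappa^+\cdot(\gamma+1)]$, whose last element is the *top*. It also has a *side chain* of type $\kappa^+$, lying below the top and incomparable with the rest of the spine. Tags are well-founded and have size at most λ.

Fix an injection $\ell:\kappa\times\lambda\times\lambda\times\{0,1\}\to\lambda$. For $z\in\{0,1\}^\lambda$, construct a continuous increasing sequence $(Q_i)_{i<\kappa}$ of poc sets of size at most λ, starting with $Q_0=\{0,1\}$.

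At stage $i$, index by ordinals $\beta<\lambda$ the admissible pairs $(L,U)$ in $Q_i$ with $|L|,|U|<\kappa$. This is possible because $\lambda^{<\kappa}=\lambda$. Form $Q_{i+1}$ by making the following insertions simultaneously.

- If $L\ne\{0\}$, insert a single point.
- If $L=\{0\}$ and the pair has index β, insert the tags $T(\ell(i,\beta,\nu,z(\nu)))$, for all $\nu<\lambda$, as separate blocks.

Put $Q=\bigcup_{i<\kappa}Q_i$ and $X_z=X(Q)$. Then $w(X_z)=|Q|=\lambda$, and no label is used twice.

Every subset of $Q$ of size below κ lies in some $Q_i$. So (M1) follows from (Ad), and (M2) follows from the insertions of tags. Every $a\ne0$ has a nonzero $s<a$, and (M2) applied to $\{a,s^*\}$ gives (M3). Thus $X_z$ is κ-Parovičenko.

### Recovering the labels

A *ladder* is a strictly increasing $\kappa^+$-sequence. Two ladders are *equivalent* if each term of either lies below a term of the other. Equivalent ladders have the same upper bounds.

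**Claim 1.** *Every ladder in $Q$ is equivalent to a ladder in a single tag.*

By the pigeonhole principle, the given ladder is equivalent to one in some $Q_i$. Take the least such $i$. The same principle shows that $i=j+1$, and we may assume that all terms lie in $Q_{j+1}\setminus Q_j$.

If $\kappa^+$ terms lie in one block, that block is a tag, since dual tags contain no infinite increasing sequence. Otherwise, pass to a subsequence of length $\kappa^+$ whose terms lie in distinct blocks. By (2), an element of $Q_j$ lies strictly between any two consecutive terms. These elements form an equivalent ladder in $Q_j$, contradicting minimality.

**Claim 2.** *Every ladder in a tag has a supremum $u$ in that tag, and $u$ is also its supremum in $Q$.*

The ladder lies in the spine or in the side chain, so $u$ exists. At the stage when the tag is inserted, (2) shows that every upper bound outside the tag lies above the whole tag.

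Let $q$ be an upper bound inserted later. Every term lies below a member of $L(q)$. Since $|L(q)|<\kappa$, one $b\in L(q)$ bounds the whole ladder. By induction on the stage, $u\le b\le q$. This proves the claim.

Call $u\in Q$ *marked* if it is the supremum of a ladder, and *doubly marked* if it is the supremum of two inequivalent ladders. By Claims 1 and 2:

- the marked elements are exactly the spine elements of ordinal cofinality $\kappa^+$;
- the doubly marked elements are exactly the tops of tags.

For a top $u$, put
$$M(u)=\{t\le u:\ t\text{ is marked and no doubly marked }v\text{ satisfies }t\le v<u\}.$$

**Claim 3.** *The set $M(u)$ consists of the marked elements of the tag of $u$. Its order type determines the label of that tag.*

Suppose $t\le v$, where $t\in T$ and $v\in T'$ lie in distinct tags. When $T'$ is inserted, the only element outside $T'$ below $v$ is $0$, because $L(v)=\{0\}$. So $T$ is inserted later, and (2) shows that the top of $T$ lies strictly below $v$.

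Applying this with $v=u$ excludes from $M(u)$ all elements of other tags. Applying it with $t$ in the tag of $u$ shows that every other top above $t$ is above $u$. This proves the first assertion.

For label γ, the set $M(u)$ is isomorphic to
$$\{\xi\le\kappa^+\cdot(\gamma+1):\operatorname{cf}\xi=\kappa^+\}.$$
This is a proper initial segment of the corresponding well-order for every larger label. So different labels give different order types.

### Homeomorphisms

A halfspace $u$ is the supremum of a ladder inside it exactly when the union of the ladder is dense in $u$. Density suffices because halfspaces are closed. If density fails, a nonempty halfspace $s\subseteq u$ misses the union, and $s^*$ is an upper bound that does not contain $u$.

Let $f$ be as in Theorem C, and let $V$ be a nonempty open subset of its domain. By Lemma 4(a), there is a nonempty halfspace $A\subseteq V$ such that $f$ maps the halfspaces inside $A$ bijectively onto the halfspaces inside $f[A]$. This bijection preserves inclusion and density. It therefore preserves marked and doubly marked elements in both directions. By Claim 3, it sends each top inside $A$ to a top with the same label.

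The pair $(\{0\},\{A,1\})$ was treated at some stage $i$, with some index β. So, for every $\nu<\lambda$, the set $A$ contains a top $u$ with label $\ell(i,\beta,\nu,z(\nu))$. This label must occur in $X_{z'}$, which gives $z'(\nu)=z(\nu)$. Hence $z=z'$.

Since no label is used twice, $f[u]=u$. Thus $f[V]\cap V\ne\emptyset$ for every nonempty open $V$ in the domain of $f$. In a Hausdorff space this forces $f$ to be the identity. ∎

## 8. Proof of Corollary D

**Lemma 9.** *Let κ be regular, and let $X$ be κ-Parovičenko of weight λ. Then $\lambda\ge\kappa$, and λ is not a strong limit cardinal of cofinality below κ.*

*Proof.* Splitting repeatedly by (M3), and using (M2) at limit stages, we find κ disjoint nonempty halfspaces in every nonempty open set. So $\lambda\ge\kappa$.

Suppose λ is a strong limit and $\theta=\operatorname{cf}\lambda<\kappa$. Write $H(X)=\bigcup_{i<\theta}H_i$ with $\omega\le|H_i|<\lambda$. For open $O$, let $p(O)$ be the number of nonempty halfspaces inside $O$. We first find disjoint open sets $O_i$, $i<\theta$, with $p(O_i)>2^{|H_i|}$.

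This is immediate if some nonempty open set has $p=\lambda$ on all its nonempty open subsets. Otherwise, take a maximal disjoint family $\mathcal D$ of nonempty open sets with $p<\lambda$. Its union is dense, so the nonempty halfspaces inside its members form a π-base. A clopen set is determined by the members of a π-base that it contains. Since λ is a strong limit, $\sum_{O\in\mathcal D}p(O)=\lambda$.

Now recursively choose disjoint subfamilies $\mathcal D_i\subseteq\mathcal D$ whose sums lie strictly between $2^{|H_i|}$ and λ. This is possible because, at each stage $i<\theta$, the unused members still have sum λ. Put $O_i=\bigcup\mathcal D_i$.

By counting, $O_i$ contains distinct halfspaces $a_i,b_i$ that are contained in exactly the same members of $H_i$. We may assume $b_i\not\subseteq a_i$. Choose a nonempty halfspace $s_i\subseteq b_i\setminus a_i$. By (M1), some halfspace $h$ contains every $a_i$ and misses every $s_i$. For each $i$, it contains $a_i$ but not $b_i$, so $h\notin H_i$. This is a contradiction. ∎

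*Proof of (1).* There are at most $2^\lambda$ Boolean algebras of size λ up to isomorphism, so $n(\kappa,\lambda)\le2^\lambda$. For $\lambda>\kappa$, apply Theorem C.

For $\lambda=\kappa$, perform the construction of Section 7 with single points in place of tags. It gives a κ-Parovičenko space of weight κ. This space is unique by [KKT, Theorem 2.4] and is not rigid by Remark 7.

*Proof of (2).* By Theorem A, we may replace a singular κ by $\kappa^+$. This does not change the condition $\operatorname{cf}\lambda<\kappa$.

Assume GCH. If $\operatorname{cf}\lambda<\kappa$, then either $\lambda<\kappa$ or λ is a singular strong limit, and Lemma 9 applies. If $\operatorname{cf}\lambda\ge\kappa$, then $\lambda^{<\kappa}=\lambda$, and (1) applies. ∎
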